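\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}

\title{Hunting the Bump Exactly:\\ Statistical Discrepancy in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scan statistic scores a region by a convex function of two sums, the measurement and the baseline inside it. Agarwal, Phillips and Venkatasubramanian showed that the best axis-parallel rectangle on $n$ points can be approximated within $\epsilon$ in $O(\frac1\epsilon n^2\log^2 n)$ time, and later work reduced the factor $1/\epsilon$ to $1/\sqrt\epsilon$. We remove this factor. We maximize any convex discrepancy function, including the Kulldorff scan statistic, \emph{exactly} in $O(n^2\operatorname{polylog} n)$ time. The algorithm is deterministic, and it allows arbitrary real measurements and arbitrary nonnegative baselines. Up to logarithmic factors, it takes time $n^d$ for boxes in $\R^d$ and $n^{d+1/2}$ for prospective (space-time) boxes.

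The algorithm constructs the convex hull of the (baseline, measurement) pairs of all boxes. We prove matching lower bounds, up to logarithmic factors, on the size of this hull and on the number of evaluations needed by any algorithm that treats the discrepancy function as a black box. These lower bounds are unconditional.
\end{abstract}

\section{Introduction}

A public health office records a population and a number of cases at each of $n$ locations, and wants to know where the cases are most out of line with the population. The usual answer is a scan statistic~\cite{Kul}. Each candidate region is scored by a likelihood ratio, which compares the hypothesis that the region has a rate of its own with the hypothesis that one rate holds everywhere. The region with the highest score is reported.

The score depends on only two numbers, the total measurement and the total baseline in the region. In the standard statistical models it is a convex function of this pair. This gives the problem of \emph{statistical discrepancy}:
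\begin{center}
Given a convex function $f$, find the axis-parallel box whose pair of totals maximizes $f$.
\end{center}

For linear $f$ this is the maximum-weight box problem, which takes $O(n^2)$ time in the plane. Agarwal, Phillips and Venkatasubramanian~\cite{APV} approximate a convex $f$ by many linear functions and maximize each one separately. The cost of this approach grows with the precision, and the precision one needs grows with the data. The log-likelihood ratio is the normalized Kulldorff score multiplied by the number of cases, so with $\Theta(n)$ cases it takes $\epsilon=\Theta(1/n)$ to determine the ratio within an additive constant. At that precision the algorithm of~\cite{APV} takes $O(n^3\log^2n)$ time, and the later method of Matheny and Phillips~\cite{MP} takes about $n^{5/2}$. We show that near-quadratic time suffices, with no error at all.

\subsection{Our Contributions}

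Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that maximizes any convex discrepancy function over the boxes in $\R^d$ in $\tO(n^d)$ time, for every fixed $d\ge2$. For prospective boxes, which also have a starting time, it takes $\tO(n^{d+1/2})$ time. Here $\tO$ hides polylogarithmic factors, which we have not tried to optimize. These are the exponents of the standard algorithms for linear functions. The only assumption on the weights is that baselines are nonnegative. We do not need $f$ to be smooth, the weights to be bounded, or the boxes to have a minimum support. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
 & This paper & \multicolumn{3}{c|}{Earlier methods}\\ \hline
 & Exact & Error $\epsilon$ \cite{APV} & Error $\epsilon$, later & Exact\\ \hline
Rectangles & $n^2$ & $n^2/\epsilon$ & $n^2/\sqrt\epsilon$ & $n^3$\\ \hline
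Prospective rectangles & $n^{5/2}$ & $n^3/\epsilon$ & $n^{5/2}/\sqrt\epsilon$ & $n^4$\\ \hline
Boxes in $\R^d$ & $n^d$ & $n^{2d-2}/\epsilon$ & $n^d/\sqrt\epsilon$ & $n^{2d-1}$\\ \hline
\end{tabular}
\caption{Running times for the Kulldorff statistic, without logarithmic factors and without sampling. The last two columns combine results described in Section~\ref{sec:related}.}
\label{tab}
\end{table}

Our exponents are optimal when $f$ is accessed only by evaluating it (Theorem~\ref{thm:lower}). The exact algorithm also speeds up approximation. For Lipschitz convex $f$ we obtain additive error $\epsilon$ over rectangles in $O(n)+\tO(\epsilon^{-2})$ time (Corollary~\ref{cor:approx}), where the bound in~\cite{MP} is $O(n+\epsilon^{-5/2})$.

The method is as follows. Let $H$ be the convex hull of the pairs of totals of all boxes, so that $f$ is maximized at a vertex of $H$. We write $H$ as a formula in unions and Minkowski sums with about $n^d$ leaves, each a convex chain with up to $\sqrt n$ edges. Direct evaluation would take time about $n^{d+1/2}$. However, the slope of an edge determines the baseline of the boxes that are optimal at that slope. Since the baseline grows with the box, this nearly determines the position of one side of the box. As a result, only $\tO(n^d)$ of the edges need to be examined.

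Two limits should be noted. Our method is specific to boxes, whereas the approximate reduction of~\cite{APV} applies to every class of shapes. Our lower bound does not exclude a faster algorithm for one particular $f$, or for bounded integer weights.

\section{Related Work}\label{sec:related}

Dobkin, Gunopulos and Maass~\cite{DGM} maximized linear discrepancy over rectangles in $O(n^2\log n)$ time. Barbay, Chan, Navarro and P\'erez-Lantero~\cite{BCNP} obtained $O(n^2)$. They also obtained $O(n^d)$ in $\R^d$, by viewing a box as a point in $2d$ dimensions and applying Chan's $O(n^{k/2})$ algorithm for weighted depth in $\R^k$~\cite{Chan}. We take the same view. Our cells, in which the sides of a box can be moved independently, come from the partitions of Overmars and Yap~\cite{OY} and Chan~\cite{Chan}.

For convex functions, the reduction of~\cite{APV} uses $O(\frac1\epsilon\log n)$ linear functions for the Kulldorff statistic. Sampling was added in~\cite{AMPVZ}. Matheny and Phillips~\cite{MP} reduced the number of linear functions to $O(1/\sqrt\epsilon)$ for their class of statistical discrepancy functions, and with sampling reached $O(n+\epsilon^{-5/2})$ time for rectangles.

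The exact bound quoted in both~\cite{APV} and~\cite{MP} is $O(n^4)$, which is also the worst case of the pruning search of Neill and Moore~\cite{NM}. Better bounds follow by combining known results. Bernholt, Eisenbrand and Hofmeister~\cite{BEH} solve the one-dimensional problem in $O(n\log n)$ time, so enumerating the other sides gives $O(n^{2d-1}\log n)$. If all weights are bounded integers, then $H$ is a lattice polygon with $O(n^{2/3})$ vertices, and probing it with linear functions~\cite{ES} takes $O(n^{8/3})$ time in the plane. We know of no faster exact algorithm.

The use of a convex hull to optimize a function of two sums is standard in parametric optimization. Eppstein~\cite{Epp} surveys it, and develops the formulas of unions and Minkowski sums that we use. We prune such formulas by doubling a set of slopes, in the manner of monotone matrix searching~\cite{SMAWK}. We represent their leaves by the bridges of Overmars and van Leeuwen~\cite{OvL}.

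Backurs, Dikkala and Tzamos~\cite{BDT} proved that linear discrepancy needs time $n^{d-o(1)}$ if maximum-weight clique needs brute force. That hypothesis has recently been refuted by Alman and Vassilevska Williams~\cite{AVW}; see also~\cite[Section 1.1]{Fis}. Our lower bound uses the digit-reversal gadget of~\cite{BDT}, but needs no hypothesis.

\section{Preliminaries}

Let $P$ be a set of $n$ points in $\R^d$, where $d\ge2$ is fixed. Each point has a measurement $m(p)\in\R$ and a baseline $b(p)\ge0$. Its \emph{weight} is the vector $w(p)=(b(p),m(p))$. For a set $R$, we write $w(R)=(b(R),m(R))$ for the total weight of the points in $R$. Boxes are closed and axis-parallel. When points have timestamps, a \emph{prospective box} is the product of a box and a time interval $[t,\infty)$. In either setting, $H$ denotes the convex hull of the vectors $w(R)$ over all boxes $R$.

\begin{problem}[Maximizing discrepancy]
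Given a convex function $f:H\to\R\cup\{\infty\}$, find a box $R$ that maximizes $f(w(R))$.
\end{problem}

The maximum is attained at a vertex of $H$, and this remains true if $f$ merely has convex sublevel sets. It therefore suffices to compute $H$, with a box for each vertex. We compute the upper hull; the lower hull is obtained by negating $m$. Every point that we construct carries the side positions that produce it. We work on the real RAM, and an evaluation of $f$ takes unit time.

For a finite set $X$ in the $(b,m)$-plane and a real \emph{slope} $\lambda$, let $X[\lambda]$ be the point of $X$ that maximizes $m+\lambda b$, with ties going to the larger $b$. As $\lambda$ increases, $X[\lambda]$ runs through the vertices of the upper hull from left to right. The slopes at which it changes are the \emph{breakpoints} of $X$.

Most of the work concerns the following abstract problem.

\begin{problem}[Dominance form]\label{prob:dom}
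There are $k\ge2$ \emph{sides} and at most $n$ weighted points. Each point has a rank vector $r(p)\in\{0,\dots,n\}^k$, and on each side the positive ranks are distinct. Each side has a set of \emph{legal} values in $\{0,\dots,n\}$. For an integer vector $z$ let $R(z)=\{p: r(p)\le z\}$, and abbreviate $w(z)=w(R(z))$ and $b(z)=b(R(z))$. Compute the upper hull of the vectors $w(z)$ for which all coordinates of $z$ are legal.
\end{problem}

\subsection{Boundary Conditions}

We may assume that every baseline is strictly positive. To arrange this, add an infinitesimal to each $b(p)$. The algorithm only tests signs of polynomials of constant degree, so this can be simulated with constant overhead. Each vertex of the original hull is the unique maximizer of some linear function, so it is the unperturbed weight of a box that we find.

The analysis in~\cite{APV} excludes boxes that contain almost none or almost all of the data. We do not need this restriction, but Corollary~\ref{cor:support} shows how to impose it on rectangles.

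\section{A Convex Pruning Theorem}

A \emph{formula} is a binary tree whose leaves are finite subsets of the plane, possibly empty, and whose internal nodes are labelled $\cup$ or $+$. A \emph{selection} starts at the root, enters one child of each $\cup$-node and both children of each $+$-node that it reaches, and picks one point in each leaf that it reaches. Its \emph{value} is the sum of the points picked. The upper hull of a union or a Minkowski sum is obtained by a linear-time merge, which gives the following.

\begin{lemma}[folklore; see {\cite[Section 2]{Epp}}]\label{lem:formula}
If a formula has $S$ leaves, depth $D$, and $L$ points in its leaves, then the upper hull of its values has at most $L$ vertices and can be computed in $O(S+L(D+\log L))$ time.
\end{lemma}

Let $Y\ne\emptyset$ be the set of values, and let $\beta(\lambda)$ be the $b$-coordinate of $Y[\lambda]$. The function $\beta$ is nondecreasing. A \emph{window} for a leaf is a closed interval $J$ that contains the $b$-coordinate of the value of every selection reaching that leaf. A breakpoint $\lambda$ of the leaf is \emph{relevant} if $\beta(\lambda)\in J$. The next theorem says that we pay only for relevant breakpoints, although $\beta$ is not known in advance.

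\begin{theorem}\label{thm:prune}
Suppose that $S$ leaves of a formula are given windows, and that they have $E$ relevant breakpoints in total. Suppose we have a list of $K$ slopes containing all breakpoints of these leaves, and that each such leaf $X$ can report the points $X[\lambda]$, for $\lambda$ in a given interval, in polylogarithmic time per point.

Then the upper hull of $Y$ is obtained by computing the upper hulls of $O(\log K)$ \emph{reduced} formulas. In each, the $S$ leaves are replaced by explicit subsets of total size at most $3S+E$. The last of these hulls is the answer, and the additional time is $\tO(K+S+E)$.
\end{theorem}

\begin{proof}
Sort and pad the list so that it reads $\lambda_1<\dots<\lambda_{K-1}$, with $K$ a power of two. Put $\beta_t=\beta(\lambda_t)$, $\lambda_0=\beta_0=-\infty$ and $\lambda_K=\beta_K=+\infty$. For a leaf $X$ with window $J$, the point $X[\lambda]$ is the same for all real $\lambda\in[\lambda_t,\lambda_{t+1})$. Call it $x_t$.

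We proceed in rounds $\Delta=K,K/2,\dots,1$. At the start of a round we know $\beta_t$ for all multiples $t$ of $\Delta$. Call a multiple $t<K$ \emph{live} for $X$ if $[\beta_t,\beta_{t+\Delta}]$ meets $J$. The live indices are consecutive multiples $t_1<\dots<t_q$, and binary search finds $t_1$ and $t_q$. Keep the points $x_{t+\lfloor\Delta/2\rfloor}$ for $t=t_1$ and $t=t_q$. If $q\ge3$, also keep all $x_t$ with $t_2\le t<t_q$. Since $t_1$ and $t_q$ are live, $\beta_{t_2}\ge\min J$ and $\beta_{t_q}\le\max J$. So every breakpoint of $X$ in $[\lambda_{t_2},\lambda_{t_q}]$ is relevant, and the number of points kept exceeds the number of relevant breakpoints by at most three.

Fix a multiple $t<K$ of $\Delta$, let $t'=t+\lfloor\Delta/2\rfloor$, and take a real $\lambda\in[\lambda_{t'},\lambda_{t'+1})$. A selection with value $Y[\lambda]$ picks $X[\lambda]$ in each leaf $X$ that it reaches, since otherwise an exchange would improve it. If this leaf has a window $J$, then $\beta(\lambda)$ lies in both $J$ and $[\beta_t,\beta_{t+\Delta}]$. Hence $t$ is live, and $X[\lambda]=x_{t'}$ was kept. So $Y[\lambda]$ is a value of the reduced formula, all of whose values lie in $Y$. For $\Delta>1$ we read off $\beta_{t'}$ by binary search in the reduced hull, as the next round requires. For $\Delta=1$ the argument covers every real $\lambda$, so the two upper hulls agree.
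\end{proof}

\section{Algorithms for Convex Discrepancy}

We now solve Problem~\ref{prob:dom} in $\tO(n^{k/2})$ time. Let $N$ be the least power of $4$ exceeding $n$. Put $s=\sqrt N$ if $k\ge3$, and $s=N$ if $k=2$. In both cases $Ns^{k-2}=N^{k/2}$.

\subsection{Cells}

A \emph{dyadic interval} is a set of integers $\{x2^y,\dots,(x+1)2^y-1\}\subseteq\{0,\dots,N-1\}$ with at most $s$ elements. It is a \emph{base interval} if it has exactly $s$ elements. Each integer lies in $O(\log N)$ dyadic intervals, so $\sum_u|u|=\tO(N)$, where $u$ ranges over all dyadic intervals.

A \emph{cell} $\sigma$ is a product of dyadic intervals $I_i=[l_i,h_i]$, one for each side. It is a \emph{base cell} if all of them are base intervals. Its corners are $l=l(\sigma)$ and $h=h(\sigma)$. Since $b$ is monotone, $b(z)$ lies in
\[ J(\sigma)=[\,b(l),\,b(h)\,] \]
for every $z\in\sigma$.

Side $i$ \emph{cuts} a point $p$ in $\sigma$ if $r(p)\le h$ and $r_i(p)>l_i$. The points cut by at least one side are those of $R(h)\setminus R(l)$. Two sides are \emph{linked} in $\sigma$ if they cut a common point. The \emph{components} of $\sigma$ are the connected components of this graph on the sides. Passing to a subcell can only remove cuts and links.

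For a component $G$, define
\[ W(\sigma,G)=\{\,w(z)-w(l): z\in\sigma,\ z_j\text{ is legal for }j\in G,\ z_j=l_j\text{ for }j\notin G\,\}. \]
Whether a cut point belongs to $R(z)$ depends only on the coordinates of $z$ in one component. Therefore
\begin{equation}\label{eq:sum}
\{w(z): z\in\sigma\text{ legal}\}=w(l)+\sum_G W(\sigma,G).
\end{equation}
For the same reason, if we bisect $\sigma$ along a side in $G$, then
\begin{equation}\label{eq:split}
W(\sigma,G)=\bigcup_{\rho}\Big(w(l(\rho))-w(l(\sigma))+\sum_{G'\subseteq G}W(\rho,G')\Big),
\end{equation}
where $\rho$ ranges over the two halves and $G'$ over the components of $\rho$ inside $G$.

\paragraph{Single sides.}
Let $u$ be a dyadic interval on side $i$. Let $P(u,h)$ be the set of points with $\min u<r_i(p)\le\max u$ and $r_j(p)\le h_j$ for all $j\ne i$. Let $X(u,h)$ be the set of prefix sums $w(\{p\in P(u,h):r_i(p)\le z\})$ over legal $z\in u$. If $\{i\}$ is a component of $\sigma$, then $W(\sigma,\{i\})=X(I_i,h)$.

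If $u$ has halves $u_0$ and $u_1$, then $X(u,h)$ is the union of $X_0=X(u_0,h)$ and a translate $X_1$ of $X(u_1,h)$. No point of $X_0$ has a larger $b$-coordinate than a point of $X_1$. So $\max_{X_1}(m+\lambda b)-\max_{X_0}(m+\lambda b)$ is nondecreasing in $\lambda$. Hence there is a threshold $\theta(u,h)\in[-\infty,\infty]$ such that $X(u,h)[\lambda]$ equals $X_0[\lambda]$ below the threshold and $X_1[\lambda]$ from the threshold on. It depends only on $u$ and the set $P(u,h)$. By induction,
\begin{equation}\label{eq:break}
\text{every breakpoint of $X(I,h)$ equals $\theta(u,h)$ for some dyadic $u\subseteq I$.}
\end{equation}

We tabulate all thresholds. For a given $u$, a coordinate $h_j$ matters only through its position among the ranks of fewer than $|u|$ points. So the table has $O(\sum_u|u|^{k-1})=\tO(N^{k/2})$ entries. Each entry stores its threshold, its translation, and pointers to the entries of its two halves. Following the pointers reports $X(u,h)[\lambda]$, for one slope or an interval of slopes, in $O(\log N)$ time per point. We fill the table bottom-up. The sign of the above difference at a slope tells us on which side of it the new threshold lies, so a binary search in each half finds the threshold in $O(\log^2N)$ time, as in~\cite{OvL}. All sums of weights that we need are orthogonal range sums, and take polylogarithmic time with a range tree.

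\subsection{Choosing a Side to Bisect}

We want to bisect a side along which the intervals $J(\sigma)$ overlap very little. Roughly, this is the side that cuts the most baseline. The following rule makes this work for weights of arbitrary magnitudes.

For a nonempty set $A$ of sides, let $c_A(\sigma)$ be the total baseline of the points that are cut by exactly the sides in $A$. The length of $J(\sigma)$ is $\sum_Ac_A(\sigma)$. Suppose some point is cut. Let $A_0$ maximize $c_A(\sigma)$. While $|A_t|>1$, let $A_{t+1}$ maximize $c_A(\sigma)$ among the nonempty proper subsets of $A_t$. Ties are broken by a fixed order on sets. The chain ends in a set $A_q=\{e\}$, and we call $e$ the \emph{leader} of $\sigma$. The leader cuts a point, so its interval can be bisected.

The \emph{leader of a component} $G$ with $|G|\ge2$ is defined in the same way, with $A_0$ restricted to subsets of $G$. The sides in $A_0$ cut a common point, so they lie in one component. Hence if the leader of $\sigma$ lies in $G$, it is also the leader of $G$.

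\begin{lemma}\label{lem:overlap}
Fix a side $e$, an interval for every other side, and a real number $\beta$. Among the cells with these intervals and with leader $e$, only $O(\log N)$ have $\beta\in J(\cdot)$.
\end{lemma}

\begin{proof}
Fix also the length of $I_e$ and the chain $A_0,\dots,A_q$, for which there are $O(\log N)$ choices. List the cells in question as $\tau_1,\tau_2,\dots$ in increasing order of $I_e$. If $x<y$, a point cut by exactly $A$ in $\tau_x$ is cut by exactly $A\setminus\{e\}$ in $\tau_y$. When $A=\{e\}$, it belongs to $R(l(\tau_y))$. Thus
\begin{equation}\label{eq:shift}
c_A(\tau_x)\le c_{A\setminus\{e\}}(\tau_y)\quad(A\ne\{e\}),\qquad
b(l(\tau_{x+1}))\ge b(l(\tau_x))+c_{\{e\}}(\tau_x).
\end{equation}
For $t<q$ the set $A_t\setminus\{e\}$ is a nonempty proper subset of $A_t$, so $c_{A_t}(\tau_x)\le c_{A_{t+1}}(\tau_{x+1})$. It follows that for $y\ge q+2$ and $A\ne\{e\}$,
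\[ c_A(\tau_1)\le c_{A\setminus\{e\}}(\tau_{y-q})\le c_{A_0}(\tau_{y-q})\le c_{\{e\}}(\tau_y). \]
In particular $c_{\{e\}}(\tau_y)>0$. The length of $J(\tau_1)$ is $c_{\{e\}}(\tau_1)$ plus fewer than $2^k$ other terms $c_A(\tau_1)$. By the second inequality in~\eqref{eq:shift}, $J(\tau_y)$ lies strictly to the right of $J(\tau_1)$ once $y>q+2+2^k$. Since all these intervals contain $\beta$, the list has bounded length.
\end{proof}

\subsection{The Formula}

We build the formula in two stages.

\paragraph{Stage one.} For each base cell that has a leader $a$, bisect side $a$ recursively. Stop at a cell as soon as $a$ is not its leader or $a$ has no link. The cells at which we stop, together with the base cells that have no leader, are the \emph{top cells}. They partition $\{0,\dots,N-1\}^k$. A top cell is \emph{deferred} if $a$ is still its leader. In that case $\{a\}$ is a component, and we also call the term $W(\sigma,\{a\})$ deferred.

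\paragraph{Stage two.} Take the union of~\eqref{eq:sum} over all top cells. Expand each term $W(\sigma,G)$ with $|G|\ge2$ by~\eqref{eq:split}, bisecting the leader of $G$. Repeat until every leaf is a single vector or has the form $W(\sigma,\{i\})$. The subformula of each top cell has depth $O(\log N)$.

\medskip
The values of this formula are the vectors $w(z)$ with $z$ legal. A selection that reaches the leaf $W(\sigma,\{i\})$ has value $w(z)$ for some $z\in\sigma$, because a side that has left the component of $i$ is not bisected again on the way to that leaf in stage two. We give this leaf the window $J(\sigma)$, unless it is deferred. No other leaf gets a window. Each pair $(\sigma,G)$ occurs at most once, since different branches have disjoint cells or disjoint sets of sides.

Every cell $\sigma$ of the construction is reached by a \emph{descent} $\sigma_0,\sigma_1,\dots,\sigma_T=\sigma$. Here $\sigma_0$ is a base cell, and step $t$ passes from $\sigma_t$ to one of its halves. Say that a bisected side $j$ is \emph{held by} a side $j'$ if the two are linked in some $\sigma_t$ and $j$ is not bisected after step $t$. We only bisect linked sides, so every bisected side is held by some side.

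\begin{lemma}\label{lem:pin}
\textup{(a)} The construction has $\tO(N^{k/2})$ cells.

\textup{(b)} Fix distinct sides $i,e$ and the final interval of $i$. Consider the descents in which each bisected side other than $i$ and $e$ is held by a side other than $e$. Over all of them, the tuple of final intervals of the other $k-2$ sides takes $\tO(N^{(k-2)/2})$ values.
\end{lemma}

\begin{proof}
Suppose side $j$ cuts $p$ in $\sigma_t$ and is not bisected after step $t$. Then its final interval is a dyadic interval containing $r_j(p)$, or a half of one. So $p$ determines that interval up to $O(\log N)$ choices.

If $k=2$, there is one base cell. In the last step of any nontrivial descent both sides cut a common point, which proves (a). Part (b) is vacuous.

Let $k\ge3$. We describe the final intervals one or two at a time. In (b), side $i$ is already described and side $e$ is ignored. For each other bisected side $j$, choose a side $j'$ that holds it, with $j'\ne e$ in (b). Let $t_j$ be the corresponding time, and let $p$ be a point cut by both in $\sigma_{t_j}$. Process these sides in decreasing order of $t_j$, skipping those already described.
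\begin{itemize}
\item If $j'$ is already described, then $p$ is one of at most $s$ points with positive rank in the base interval of $j'$. This describes $j$ with $\tO(\sqrt N)$ choices.
\item Otherwise $j'$ is never bisected or has $t_{j'}\le t_j$. Then $p$ describes both $j$ and $j'$, with $\tO(N)$ choices.
\end{itemize}
The remaining sides are never bisected, and have $N/s=\sqrt N$ choices each. There are $O(1)$ choices for the order and the partners.
\end{proof}

The next lemma finds a side whose position can be recovered from a relevant breakpoint, and which is not needed to describe the others.

\begin{lemma}\label{lem:free}
Let $W(\sigma,\{i\})$ be a leaf that is not deferred and has a breakpoint. There are a side $e\ne i$ and a cell $\tau$ in its descent such that:
\begin{enumerate}
\item[\textup{(i)}] $e$ is the leader of $\tau$, and $I_e(\sigma)$ is $I_e(\tau)$ or one of its halves;
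\item[\textup{(ii)}] each bisected side other than $i$ and $e$ is held by a side other than $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some point is cut in $\sigma$, so every $\sigma_t$ has a leader. Let $G_t$ be the component of $i$ in $\sigma_t$. These sets decrease to $G_T=\{i\}$. If step $t$ belongs to stage two, it bisects the leader of $G_t$.

At time $t$, permanently \emph{mark} the leader of $\sigma_t$. If $i$ were the only side ever marked, it would lead both the base cell and the top cell, and the leaf would be deferred. So there is a first time $t^*$ at which the set $Z$ of marked sides outside $G_{t^*}$ is nonempty. Choose $e\in Z$. If $t^*>0$, choose it as far as possible from $i$ in the link graph of $\sigma_{t^*-1}$, allowing infinite distance.

For $t<t^*$ the leader of $\sigma_t$ lies in $G_t$, so in either stage it is the side bisected at step $t$. Now let $t\ge t^*$. If step $t$ belongs to stage two, it bisects a side of $G_t$, and $e\notin G_t$. If it belongs to stage one, then the side being bisected is the leader and is the only side marked so far, so it is $e$. Thus $e$ is bisected only in cells that it leads. Let $\tau$ be the last cell in which $e$ is bisected or, if there is none, any cell of the descent that $e$ leads. This proves (i).

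For (ii), let $j\ne i,e$ be bisected for the last time at step $t$. If $t\ge t^*$, this step belongs to stage two, so $j$ is linked in $\sigma_t$ to a side of $G_t$. If $t<t^*$, then $j$ was marked before time $t^*$, so $j\in G_{t^*-1}$. If also $j\in G_{t^*}$, then $j$ is linked in $\sigma_{t^*}$ to a side of $G_{t^*}$. Otherwise $j\in Z$, and we take the next side on a shortest path from $j$ to $i$ in $\sigma_{t^*-1}$. That side is closer to $i$ than $j$ is, and hence closer than $e$ is. In each case $j$ is held by a side other than $e$.
\end{proof}

\begin{lemma}\label{lem:count}
The leaves with windows have $\tO(N^{k/2})$ relevant breakpoints in total.
\end{lemma}

\begin{proof}
Consider a relevant breakpoint $\lambda$ of a leaf $W(\sigma,\{i\})$. By~\eqref{eq:break}, $\lambda=\theta(u,h(\sigma))$ for a dyadic $u\subseteq I_i(\sigma)$. Let $e$ and $\tau$ be as in Lemma~\ref{lem:free}. Fix $i$, $e$ and $u$, and describe $\sigma$ as follows.
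\begin{enumerate}
\item Choose $I_i(\sigma)\supseteq u$, in $O(\log N)$ ways.
\item Choose the intervals of $\sigma$ on the sides other than $i$ and $e$. By Lemma~\ref{lem:pin}(b) there are $\tO(N^{(k-2)/2})$ ways.
\item Choose the set $P(u,h(\sigma))$. It now depends only on $h_e$ and grows with it, so there are at most $|u|$ ways. This determines $\lambda$, and hence $\beta(\lambda)$.
\item Choose the intervals of $\tau$ on the sides other than $e$. They contain those of $\sigma$, so there are $O(\log^{k-1}N)$ ways.
\item Choose $I_e(\tau)$. Relevance gives $\beta(\lambda)\in J(\sigma)\subseteq J(\tau)$, so by Lemma~\ref{lem:overlap} there are $O(\log N)$ ways.
\item Choose $I_e(\sigma)$, in three ways.
\end{enumerate}
The total is $\sum_u|u|\cdot\tO(N^{(k-2)/2})=\tO(N^{k/2})$.
\end{proof}

\subsection{Evaluating the Formula}

It remains to handle the deferred leaves, which have no windows. For two sides they are small. For more sides we evaluate them in batches, using the two-sided case.

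\begin{theorem}\label{thm:dom}
For every fixed $k\ge2$, the hull in Problem~\ref{prob:dom} has $\tO(n^{k/2})$ vertices and can be computed in $\tO(n^{k/2})$ time.
\end{theorem}

\begin{proof}
Build the table of thresholds and the formula, and apply Theorem~\ref{thm:prune} with the tabulated thresholds as the list of slopes. By Lemmas~\ref{lem:pin} and~\ref{lem:count}, the quantities $K$, $S$ and $E$ are all $\tO(N^{k/2})$. It suffices to compute the upper hull of a reduced formula within the same bound.

For a top cell $\sigma$, let $Y_\sigma$ be the set of upper hull vertices of its reduced subformula, with the deferred term left out if there is one. By Lemma~\ref{lem:formula}, all the sets $Y_\sigma$ have total size $\tO(N^{k/2})$ and are computed in that time. We need the upper hull of the union of the sets $Y_\sigma$ for cells that are not deferred and the sets
\begin{equation}\label{eq:deferred}
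X(I_a,h(\sigma))+Y_\sigma
\end{equation}
for cells that are. We ignore cells with $Y_\sigma=\emptyset$.

If $k=2$, there is one base cell, so the intervals $I_a$ of the deferred cells are disjoint. The deferred leaves then have $O(N)$ points in total, and we form the sums~\eqref{eq:deferred} directly. This proves the theorem for $k=2$.

Let $k\ge3$. In a deferred cell $\sigma$, every side except $a$ has a base interval. Let $\hat\sigma$ be obtained by shrinking $I_a$ to $\{l_a\}$. The $b$-coordinates of $Y_\sigma$ lie in $J(\hat\sigma)$. Let $e\ne a$ be the leader of $\hat\sigma$, or a fixed side other than $a$ if there is no leader. Group the deferred cells by $a$, by $e$, and by their intervals on all sides other than $e$.

Order a group by $I_e$. Both endpoints of $J(\hat\sigma)$ are nondecreasing in this order. The cells for which $\hat\sigma$ has no leader have one-point intervals $J(\hat\sigma)$, and form one \emph{batch}. By Lemma~\ref{lem:overlap}, at most $\pi=O(\log N)$ of the other intervals share a point. Taking every $\pi$-th cell splits those cells into $\pi$ batches with disjoint intervals. So within each batch $\sigma_1,\dots,\sigma_g$, the points of $Y_{\sigma_1},\dots,Y_{\sigma_g}$, each set listed from left to right, form a sequence $y_1,y_2,\dots$ with nondecreasing $b$-coordinates. Moreover, the sets $P_x=P(I_a,h(\sigma_x))$ increase with $x$.

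We turn a batch into a two-sided instance of Problem~\ref{prob:dom}. Its points are those of $P_g$, and a new point of weight $y_t-y_{t-1}$ for each $y_t$, where $y_0=(0,0)$. All baselines are nonnegative.
\begin{itemize}
\item On the first side, $p\in P_g$ has rank $r_a(p)-l_a$, and new points have rank $0$. The legal values are $z-l_a$ for legal $z\in I_a$.
\item On the second side, for $x=1,\dots,g$ in turn, we rank the points of $P_x\setminus P_{x-1}$ (with $P_0=\emptyset$) and then the new points for $Y_{\sigma_x}$ in order. The legal values are the ranks of the new points.
\end{itemize}
Stopping the second side at the new point for $y_t\in Y_{\sigma_x}$ gives the values $X(I_a,h(\sigma_x))+y_t$. So the values of this instance are exactly the union of the sets~\eqref{eq:deferred} over the batch. By the case $k=2$, their upper hull takes $\tO(|I_a|+\sum_x|Y_{\sigma_x}|)$ time.

For each $a$ and $I_a$ there are $\tO(s^{k-2})$ batches. The total time is therefore $\tO(Ns^{k-2}+\sum_\sigma|Y_\sigma|)=\tO(N^{k/2})$. One more convex hull computation combines the results.
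\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Given $n$ points in $\R^d$ with real measurements and nonnegative baselines, the polygon $H$ can be computed, and any convex discrepancy function maximized exactly, in deterministic time $\tO(n^d)$ for boxes and $\tO(n^{d+1/2})$ for prospective boxes.
\end{theorem}

\begin{proof}
First consider the boxes that contain a given point $o$. There are $k=2d$ sides, one for each axis and direction. On each side, rank the points that lie strictly beyond $o$ in that direction by their distance from $o$ along the axis, breaking ties arbitrarily. Give the other points rank $0$. A value is legal unless it separates two tied points. This is an instance of Problem~\ref{prob:dom}. For prospective boxes, add one more side on which all points are ranked from newest to oldest, so that $k=2d+1$.

We remove the point $o$ by the usual recursion. Let $T_j(n)$ be the time for boxes that must meet given hyperplanes orthogonal to the first $j$ axes. Take the hyperplane through the median coordinate on axis $j+1$. A box either meets it or lies strictly on one side, where there are at most $n/2$ points. Hence $T_j(n)\le2T_j(n/2)+T_{j+1}(n)+O(n)$, and $T_d(n)=\tO(n^{k/2})$ by Theorem~\ref{thm:dom}. Since $k>2$, we get $T_0(n)=\tO(n^{k/2})$. Finally, take the convex hull of all the vertices found, together with the weight of the empty box, and evaluate $f$ at its vertices.
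\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
Fix $d\ge2$, and let $k=2d$ for boxes and $k=2d+1$ for prospective boxes. For every large $n$ there is a set of $n$ points, with positive integer measurements and baselines bounded by $n^{O(1)}$, for which $H$ has $\Omega((n/\log n)^{k/2})$ vertices.

On this point set, any randomized algorithm that accesses a convex $f$ only by evaluating it at points of its choice, and returns a maximizing box with probability at least $1/2$, needs $\Omega((n/\log n)^{k/2})$ evaluations.
\end{theorem}

\begin{proof}
All points will have integer coordinates. Consider the boxes $\prod_{j\le d}[-y_j,x_j]$, where $x_j$ and $y_j$ are $g$-bit integers. In the prospective case there is also a time interval $[-x_{d+1},\infty)$, where $x_{d+1}$ has $\lfloor g/2\rfloor$ bits. Number the bits of each side from the most significant.

We use the gadget of~\cite{BDT}. Take two sides on different axes. Any function of the first $\alpha$ bits of one and the first $\alpha'$ bits of the other can be added to $m(R)$ with $2^{\alpha+\alpha'}$ points: place its mixed differences on the corresponding grid in the quadrant spanned by the two sides. Similarly, any function of one side takes $2^g$ points. So with $O(g2^g)$ points we can realize any sum of terms, each of which depends on one side only, or on two bits on different axes whose positions add up to at most $g+1$.

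Call a box \emph{consistent} if $y_{j+1}$ is the bit reversal of $x_j$ for all $j\le d$, where $y_{d+1}$ means $y_1$. The number $D$ of bits that violate this condition is realizable. Let $\mu=\sum_j2^{g(j-1)}x_j$, including $j=d+1$ in the prospective case. On consistent boxes, $\mu$ takes each value in $\{0,\dots,U-1\}$ once, where $U=\Theta(2^{gk/2})$. We make $b(R)=\mu$ by placing baseline $2^{g(j-1)}$ at every nonzero position of side $x_j$ on its axis, and no baseline elsewhere.

Expand $\mu^2$ into one-side terms and products of two bits on different axes, with nonnegative coefficients. If the positions in a product add up to more than $g+1$, replace each spatial bit in it by its reversed copy. The positions then add up to at most $g$. This gives a realizable function $Q\ge0$ that equals $\mu^2$ on consistent boxes. Realize $-Q-U^2D$, and add a measurement $\Gamma$ at the origin, larger than $U^2$ plus the sum of the absolute values of all other measurements.

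A consistent box has weight $(\mu,\Gamma-\mu^2)$. Every other box, including any box that misses the origin, has $m(R)\le\Gamma-U^2$ and $0\le b(R)<U$. So the $U$ points $(\mu,\Gamma-\mu^2)$ are all vertices of $H$. Take $g$ as large as possible and pad with points of weight zero. Then $2^g=\Omega(n/\log n)$.

The vertex for $\mu$ maximizes $m+2\mu b$ with a margin of at least $1$. So adding $1/(2nU)$ to every baseline leaves at least $U$ vertices. Scaling the baselines to integers and adding a large multiple of $b$ to $m$ are invertible linear maps, and they make all weights positive integers of polynomial size.

For the second claim, take an edge of $H$ with endpoints $v,v'$, and an affine function $\ell$ that vanishes on this edge and is negative on the rest of $H$. Let $f_0(x)$ be the maximum over all edges of $\ell(x)+\delta\langle x-v,x-v'\rangle$. For small $\delta>0$, the convex function $f_0$ vanishes at every vertex, and so $f_0\le0$ on $H$. Since $f_0-\delta\|x\|^2$ is convex, each vertex $v$ has an affine function $\ell_v$ with $\ell_v(v)=0$ and $f_0(x)\ge \ell_v(x)+\delta\|x-v\|^2$.

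The convex function $f_v=\max(f_0,\ell_v+\eta)$ agrees with $f_0$ outside the disk of radius $\sqrt{\eta/\delta}$ about $v$. For small $\eta>0$ these disks are disjoint and contain no box weights other than their centers. The boxes maximizing $f_v$ are then exactly those of weight $v$, and an evaluation tests at most one candidate for $v$. If $v$ is a uniformly random vertex, an algorithm that makes $q$ evaluations succeeds with probability at most $(q+1)/U$.
\end{proof}

\section{Discrepancy Measures for Specific Distributions}

\subsection{One-parameter Exponential Families}

Suppose the observation $y_p$ at $p$ has density proportional to $\exp\big(b(p)(\eta\,T(y_p)-\Psi(\eta))\big)$, where $b(p)>0$ is known and the omitted factor does not depend on the parameter $\eta$. Put $m(p)=b(p)T(y_p)$ and $(B,M)=w(P)$, and let $\psi$ be the convex conjugate of $\Psi$. The log-likelihood ratio derived in~\cite[Section 6]{APV} for a region of weight $(b,m)$ is
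\[ f(b,m)=b\,\psi\Big(\frac mb\Big)+(B-b)\,\psi\Big(\frac{M-m}{B-b}\Big)-B\,\psi\Big(\frac MB\Big), \]
where a term with zero baseline is zero. The first two terms are perspectives of a convex function, so $f$ is convex on $H$. It is nonnegative, and it vanishes on the segment from $(0,0)$ to $(B,M)$. The one-sided statistic, which replaces $f$ by zero below this segment, is therefore convex too. Theorem~\ref{thm:main} applies to both.

\begin{corollary}
The Kulldorff (Poisson), Gaussian, Bernoulli and gamma scan statistics, one-sided or two-sided, can be maximized exactly over rectangles in $\tO(n^2)$ time, and over prospective rectangles in $\tO(n^{5/2})$ time.
\end{corollary}

\subsection{Minimum Support}

The next corollary solves exactly the restricted problem that is approximated in~\cite{APV}.

\begin{corollary}\label{cor:support}
Let $d=2$, let $m(p),b(p)=\Theta(1)$ be positive, and let $C$ be a constant. A convex function can be maximized exactly, in $\tO(n^2)$ time, over the rectangles for which $m(R)/m(P)$ and $b(R)/b(P)$ lie in $[C/n,1-C/n]$.
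\end{corollary}

\begin{proof}
For some constant $\kappa$, the condition holds whenever a rectangle contains at least $\kappa$ points and omits at least $\kappa$ points. We check the other rectangles one by one, using range queries. If fewer than $\kappa$ points are omitted, each side can be taken at one of the $\kappa$ extreme coordinates. If fewer than $\kappa$ are contained, guess the leftmost and the rightmost. The contained points then form a short run, in $y$-order, in the strip that these two span, and the run includes both. This gives $O(n^2)$ candidates.

For the rest, consider one instance of Problem~\ref{prob:dom} from the proof of Theorem~\ref{thm:main}, and assign each point to a closed quadrant about $o$ that contains it. Points discarded by the recursion count as omitted. Our family is a union of $O(1)$ families, each defined by lower bounds on the numbers of points contained and omitted in each quadrant. Such a bound involves two coordinates $z_i,z_j$, and for each $z_i$ it forbids an interval of values of $z_j$. Its violation is thus a signed sum of $O(n)$ indicators of conditions $(z_i,z_j)\ge(x,y)$. By adding $O(n)$ points of baseline zero, we subtract a symbolically infinite penalty from $m$ for each violated bound. Ties in the ranks are again handled by illegal values. The unpenalized vertices of the new upper hull include all upper hull vertices of the family. The lower hull is symmetric.
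\end{proof}

\subsection{Trading Error for Speed}

\begin{corollary}\label{cor:approx}
Let $m,b\ge0$, and let $f$ be convex and $O(1)$-Lipschitz on $[0,1]^2$. With probability at least $2/3$, a box maximizing $f(b(R)/b(P),m(R)/m(P))$ within additive error $\epsilon$ can be found in $O(n)+\tO(\epsilon^{-d})$ time.
\end{corollary}

\begin{proof}
Treat the two normalized measures separately. A random sample of $O(\epsilon^{-2})$ equally weighted points approximates either one within $O(\epsilon)$ on all boxes, with probability at least $9/10$~\cite{LLS}. We thin the sample by repeated halving.

Alweiss, Liu and Sawhney~\cite[Theorem 1.2]{ALS} show that, given a $\nu\times t$ matrix $A$ whose columns have norm at most $1$, one can find with high probability a vector $x\in\{\pm1\}^t$ with $\|Ax\|_\infty=O(\sqrt{\log t\log\nu})$, in time linear in the number of nonzero entries. Apply this to the scaled incidence matrix of the sample points and the dyadic boxes in rank space. In near-linear time we obtain a coloring with polylogarithmic discrepancy on every box; we can check the coloring on the dyadic boxes and repeat on failure. Keep the smaller color class and double its weights.

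If the points had weight $\omega$, this step adds error $\omega\operatorname{polylog}(1/\epsilon)$. These errors form a geometric series, so we can reach $\tO(1/\epsilon)$ points with total error $O(\epsilon)$. Now apply Theorem~\ref{thm:main} to the union of the two thinned samples, one carrying the measurement and the other the baseline. The Lipschitz condition bounds the loss by $O(\epsilon)$, and we rescale $\epsilon$.
\end{proof}

\end{document}
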